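\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\NR}{N_{\mathbb{R}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{The central limit theorem for real Ginibre eigenvalues\\ by decimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a $2n\times 2n$ matrix of independent real standard normal variables. List the absolute values of its real eigenvalues in increasing order and keep the first, third, fifth, and so on. We show, directly from the joint eigenvalue density, that these points form a determinantal process whose kernel is a Gaussian multiplied by a Poisson probability. An even polynomial linear statistic of the real eigenvalues is twice the same statistic of the retained points, up to an error with bounded mean. This gives a short proof of Simm's central limit theorem, including the constant $2-\sqrt2$. The kernel asymptotics need only Chebyshev's inequality and dominated convergence.
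\end{abstract}

\section{Introduction}

Why does the real spectrum of a random matrix have Gaussian fluctuations? Let $G$ belong to the real Ginibre ensemble of $N\times N$ matrices with independent $\mathcal N(0,1)$ entries, and let $\lambda_1,\dots,\lambda_{\NR}$ be its real eigenvalues. Edelman, Kostlan and Shub \cite{EKS} found that $\E(\NR)\sim\sqrt{2N/\pi}$, and Forrester and Nagao \cite{FN07} that $\Var(\NR)\sim(2-\sqrt2)\E(\NR)$. Simm \cite{Simm} then proved a central limit theorem for the linear statistics
\begin{equation}\label{linstat}
X_N(P)=\sum_{j=1}^{\NR}P(\lambda_j/\sqrt N).
\end{equation}
The real eigenvalues form a Pfaffian point process, which makes \eqref{linstat} awkward to analyse. This note shows that the difficulty disappears once half of the points are discarded.

Throughout, $N=2n$ is even, so $\NR=2m$ is even too. Let $0<\xi_1<\dots<\xi_{2m}$ be the absolute values of the real eigenvalues, which are almost surely distinct and nonzero. Put
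\[
\phi_j(z)=\frac{z^{2j}e^{-z^2/2}}{\sqrt{(2j)!}},\qquad 0\le j<n .
\]
Our first result is an exact formula for the points with odd labels.

\begin{theorem}\label{th:det}
For every bounded measurable $w:[0,\infty)\to\mathbb C$,
\begin{equation}\label{det}
\E\prod_{a=1}^{m}\bigl(1+w(\xi_{2a-1})\bigr)=\det\bigl(I_n+T[w]\bigr),
\qquad
T[w]_{jk}=\sqrt{\frac2\pi}\int_0^\infty w(x)\phi_j(x)\phi_k(x)\,dx .
\end{equation}
\end{theorem}

In other words, $\xi_1,\xi_3,\xi_5,\dots$ is a determinantal process with a symmetric kernel. From this we deduce the main theorem of \cite{Simm}.

\begin{theorem}[Simm]\label{th:main}
Let $P$ be an even polynomial with real coefficients. As $N=2n\to\infty$,
\begin{equation}\label{clt}
\frac{X_N(P)-\E X_N(P)}{\sqrt{\E(\NR)}}\longrightarrow\mathcal N(0,\sigma^2(P))
\end{equation}
in distribution, where
\[
\sigma^2(P)=\frac{2-\sqrt2}{2}\int_{-1}^1P(x)^2\,dx .
\]
\end{theorem}

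The proof in \cite{Simm} adapts the method of \cite{KPTTZ}. It starts from a determinant whose entries are double integrals, computes the variance using hypergeometric asymptotics, and bounds the higher cumulants with Wick's formula and contour integrals. Kopel \cite{Kopel} treated smooth test functions supported inside $(-1,1)$. FitzGerald and Simm \cite{FS} gave a more conceptual proof, which covers a wide class of test functions, even or not, and also products of Ginibre matrices. It rests on the Pfaffian correlation functions, uniform asymptotics for the entries of their $2\times2$ kernel, and clustering estimates for the cumulants. The present proof uses none of these tools. It does need the test function to be even, so it does not recover the wider results of \cite{FS}.

For counting statistics, symmetric determinants were already known. When $w$ is constant, \eqref{det} is the generating function for $\NR$ of Kanzieper, Poplavskyi, Timm, Tribe and Zaboronski \cite{KPTTZ}. As observed in \cite{BF,For24}, it makes $\NR/2$ a sum of independent Bernoulli variables, which settles the case $P=1$ once the variance is known. When $w=-\mathbf 1_{(0,s)}$, \eqref{det} is Forrester's formula \cite{For15} for the probability of a gap $(-s,s)$. More recently, Byun and Lee \cite{BL} used a determinantal formula to find the joint cumulants of the numbers of real and non-real eigenvalues in a centred disc. We have not found Theorem \ref{th:det} for general $w$ in the literature.

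For \emph{symmetric} matrices, keeping every second point is a well-known device \cite{FR}. The closest precedent is the theorem of Bornemann and La Croix \cite{BLC}, extended in \cite{BoF}, that alternate singular values of the GOE are distributed as the positive eigenvalues of the anti-symmetric GUE. Steps 1 and 2 below are their sum over signs and their integration over alternate points. Our observation is that both steps survive the presence of complex eigenvalues. Step 3 is Sinclair's summation over $\NR$ \cite{Sin}, written with anticommuting vectors in the spirit of \cite{SW}. The functions $\phi_j$ and $-\phi_j'$ are the weighted skew-orthogonal polynomials of \cite{FN07,FN08}; the usefulness of their derivative form is stressed in \cite{For15,For24}. The final trace expansion is the standard one for determinantal processes \cite{CL,Sos}, and O'Rourke \cite{OR} used interlacing to transfer a central limit theorem from the GUE to the GOE.

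Only two facts about $G$ will be quoted. The first is the joint eigenvalue density of Lehmann and Sommers \cite{LS} and Edelman \cite{Ed}; see also \cite[Section 1]{BF}. Let $\HH$ be the upper half-plane and $l=n-m$. On the event $\NR=2m$, the real eigenvalues and the eigenvalues $z_1,\dots,z_l\in\HH$, each family in random order, have density
\begin{equation}\label{jpdf}
\frac{C_N\,2^{l}}{(2m)!\,l!}\,|\Delta(\zeta)|\prod_{j=1}^Ne^{-\zeta_j^2/2}\prod_{b=1}^l\erfc(\sqrt2\,\Im z_b)
\end{equation}
on $\R^{2m}\times\HH^l$, with total mass $\mathbb P(\NR=2m)$. Here $\zeta=(\lambda_1,\dots,\lambda_{2m},z_1,\bar z_1,\dots,z_l,\bar z_l)$ and $\Delta(\zeta)=\prod_{j<k}(\zeta_k-\zeta_j)$, and $C_N$ depends only on $N$. The second is the standard bound on the operator norm \cite[Theorem II.13]{DS},
\begin{equation}\label{norm}
\mathbb P\bigl(\|G\|>3\sqrt N\bigr)\le e^{-N/2}.
\end{equation}

\section{Proof of the main result}

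We first prove Theorem \ref{th:det} and reduce \eqref{linstat} to a sum over the odd labels. We then compute the limiting variance, and finally show that the remaining terms in the characteristic function are negligible.

\subsection{Decimation and determinantal structure}

It is convenient to write determinants as wedge products. Call the standard basis of $\mathbb C^N$, in order, $e_0,o_0,\dots,e_{n-1},o_{n-1}$, and identify $v_1\wedge\dots\wedge v_N$ with $\det(v_1,\dots,v_N)$. Elements of $\Lambda^2\mathbb C^N$ commute with one another, and for any $n\times n$ matrix $A$,
\begin{equation}\label{wedge}
\frac1{n!}\Bigl(\sum_{j,k}A_{jk}\,e_j\wedge o_k\Bigr)^{\wedge n}
=\bigwedge_{j}\Bigl(e_j\wedge\sum_kA_{jk}o_k\Bigr)=\det A .
\end{equation}
Define
\[
\Phi(z)=\sum_j\phi_j(z)e_j,\qquad \Psi(z)=\sum_j\phi_j(z)o_j,\qquad V(z)=\Phi(z)-\Psi'(z),
\]
so that $\Phi$ is the even part of $V$ and $-\Psi'$ is its odd part. For $x>0$ and $z\in\HH$, set
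\[
\alpha(x)=4\,\Phi(x)\wedge\Psi(x),\qquad
\beta(z)=2i\erfc(\sqrt2\,\Im z)\,V(z)\wedge V(\bar z).
\]
One integration by parts, carried out in Lemma \ref{lem:int}, gives
\begin{equation}\label{skew}
\int_0^\infty\alpha+\int_\HH\beta=2\sqrt{2\pi}\,\sum_je_j\wedge o_j .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:det}]
The coordinates of $V(z)$ are $e^{-z^2/2}$ times polynomials of exact degrees $0,1,\dots,N-1$. Hence $\Delta(\zeta)\prod_je^{-\zeta_j^2/2}$ is a constant multiple of $V(\zeta_1)\wedge\dots\wedge V(\zeta_N)$. Below, $c$ and $c'$ depend only on $N$.

\smallskip
\emph{Step 1: sum over signs.} Order the real eigenvalues by absolute value, which removes the $(2m)!$ from \eqref{jpdf}, and write $\lambda_k=\epsilon_k\xi_k$ with $\epsilon_k=\pm1$. For $j<k$, the factor $\lambda_k-\lambda_j$ of $\Delta$ has sign $\epsilon_k$. Also $|\bar z_b-z_b|=i(\bar z_b-z_b)$, and all other factors come in conjugate pairs. Therefore
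\[
|\Delta(\zeta)|=\epsilon_2\epsilon_4\cdots\epsilon_{2m}\;i^{\,l}\,\Delta(\zeta).
\]
Now $\sum_{\epsilon=\pm1}V(\epsilon\xi)=2\Phi(\xi)$ and $\sum_{\epsilon=\pm1}\epsilon V(\epsilon\xi)=-2\Psi'(\xi)$. By multilinearity, the density of $(\xi_1,\dots,\xi_{2m},z_1,\dots,z_l)$ is
\[
\frac{c}{l!}\,\bigwedge_{a=1}^m\bigl(-4\,\Phi(\xi_{2a-1})\wedge\Psi'(\xi_{2a})\bigr)\wedge\bigwedge_{b=1}^l\beta(z_b).
\]

\emph{Step 2: integrate out the even labels.} Write $x_a=\xi_{2a-1}$ and $x_{m+1}=\infty$. Integrating $\xi_{2a}$ over $(x_a,x_{a+1})$ turns $-\Psi'(\xi_{2a})$ into $\Psi(x_a)-\Psi(x_{a+1})$. For $a=m$ this is just $\Psi(x_m)$. For $a=m-1,\dots,1$ in turn, the term $\Psi(x_{a+1})$ repeats a factor of the wedge product and can be dropped. So the density of $(x_1,\dots,x_m,z_1,\dots,z_l)$, on $0<x_1<\dots<x_m$, is
\begin{equation}\label{decimated}
\frac c{l!}\,\bigwedge_{a=1}^m\alpha(x_a)\wedge\bigwedge_{b=1}^l\beta(z_b).
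\end{equation}

\emph{Step 3: sum over $m$.} Since \eqref{decimated} is symmetric in the $x_a$, we may drop their ordering and divide by $m!$. By the binomial theorem,
\begin{align*}
\E\prod_a\bigl(1+w(x_a)\bigr)
&=\sum_{m+l=n}\frac{c}{m!\,l!}\Bigl(\int_0^\infty(1+w)\alpha\Bigr)^{\wedge m}\wedge\Bigl(\int_\HH\beta\Bigr)^{\wedge l}\\
&=\frac c{n!}\Bigl(\int_0^\infty\alpha+\int_\HH\beta+\int_0^\infty w\alpha\Bigr)^{\wedge n}.
\end{align*}
By \eqref{skew}, the last bracket equals $2\sqrt{2\pi}\sum_{j,k}(\delta_{jk}+T[w]_{jk})\,e_j\wedge o_k$. By \eqref{wedge}, the expectation is therefore $c'\det(I_n+T[w])$. Taking $w=0$ gives $c'=1$.
\end{proof}

Now fix an even real polynomial $P$, and define
\[
f=P\,\mathbf 1_{[0,3]},\qquad g(x)=f(x/\sqrt N),\qquad Y_N=\sum_{a=1}^m g(\xi_{2a-1}).
\]

\begin{lemma}\label{lem:pair}
$\E|X_N(P)-2Y_N|=O(1)$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Since $P$ is even, $X_N(P)=\sum_kP(\xi_k/\sqrt N)$. If $\|G\|\le3\sqrt N$, then every $\xi_k/\sqrt N$ lies in $[0,3]$. The intervals $(\xi_{2a-1},\xi_{2a})$ are disjoint, so
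\[
|X_N(P)-2Y_N|\le\sum_{a=1}^m\bigl|P(\xi_{2a}/\sqrt N)-P(\xi_{2a-1}/\sqrt N)\bigr|\le\int_0^3|P'(u)|\,du .
\]
In all cases $|X_N(P)-2Y_N|\le C_PN(1+\sum_{j,k}G_{jk}^2)^{\deg P}$, and the second moment of this bound is polynomial in $N$. By Cauchy--Schwarz and \eqref{norm}, the event $\|G\|>3\sqrt N$ contributes $o(1)$.
\end{proof}

\subsection{The variance}

The kernel associated with \eqref{det} is, for $x,y\geq0$,
\begin{equation}\label{kernel}
K(x,y)=\sqrt{\frac2\pi}\sum_{j=0}^{n-1}\phi_j(x)\phi_j(y)=\sqrt{\frac2\pi}\,e^{-(x-y)^2/2}\,q_N(xy),
\qquad q_N(t)=e^{-t}\sum_{j=0}^{n-1}\frac{t^{2j}}{(2j)!}.
\end{equation}
Directly from the definition of $T$, with the convention $x_{k+1}=x_1$,
\begin{equation}\label{trace}
\Tr\bigl(T[w_1]\cdots T[w_k]\bigr)=\int_{(0,\infty)^k}\prod_{j=1}^kw_j(x_j)K(x_j,x_{j+1})\,dx_1\cdots dx_k .
\end{equation}
Taking $w=sg$ in \eqref{det} and comparing coefficients of $s$ gives $\E Y_N=\Tr T[g]$. The variance will enter through
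\[
v_N=\Tr T[g^2]-\Tr\bigl(T[g]^2\bigr).
\]

\begin{proposition}\label{prop:var}
As $N\to\infty$, we have $\E(\NR)\sim\sqrt{2N/\pi}$ and
\[
\frac{v_N}{\sqrt N}\longrightarrow v:=\Bigl(\frac1{\sqrt{2\pi}}-\frac1{2\sqrt\pi}\Bigr)\int_0^1P(u)^2\,du .
\]
\end{proposition}

\begin{proof}
The number $q_N(t)\in[0,1]$ is the probability that a Poisson variable with mean $t$ is even and less than $N$. Such a variable has variance $t$, and it is even with probability $(1+e^{-2t})/2$. So if $t_N/N\to u^2$, Chebyshev's inequality gives
\[
q_N(t_N)\to\tfrac12\quad(0<u<1),\qquad q_N(t_N)\to0\quad(u>1).
\]
Substitute $x=\sqrt Nu$ in \eqref{trace}. For $k=1,2$, dominated convergence yields
\begin{equation}\label{one}
\frac{\Tr T[g^k]}{\sqrt N}=\sqrt{\frac2\pi}\int_0^3f(u)^kq_N(Nu^2)\,du\longrightarrow\frac1{\sqrt{2\pi}}\int_0^1P(u)^k\,du .
\end{equation}
Together with Lemma \ref{lem:pair}, the case $P=1$ gives the asymptotics of $\E(\NR)$.

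In the double integral, substitute $x_1=\sqrt Nu$ and $x_2=\sqrt Nu+r$:
\[
\frac{\Tr(T[g]^2)}{\sqrt N}
=\frac2\pi\int_0^3du\int_{-\sqrt Nu}^\infty dr\;f(u)\,f\Bigl(u+\frac r{\sqrt N}\Bigr)\,e^{-r^2}\,q_N\bigl(Nu^2+\sqrt Nur\bigr)^2 .
\]
The integrand is bounded by $\|f\|_\infty^2e^{-r^2}$ and converges almost everywhere to $\frac14P(u)^2e^{-r^2}\mathbf 1_{u<1}$. The limit is therefore $\frac1{2\sqrt\pi}\int_0^1P(u)^2\,du$. Subtract this from \eqref{one} with $k=2$.
\end{proof}

\subsection{Higher traces and Gaussian fluctuations}

By \eqref{kernel}, $0\le K\le1$ and $\int_0^\infty K(x,y)\,dy\le2$. Suppose that $w_1,\dots,w_k$ vanish outside $[0,3\sqrt N]$. In \eqref{trace}, bound $K(x_k,x_1)$ by $1$ and integrate over $x_k,\dots,x_1$ in that order. This gives
\begin{equation}\label{bound}
\bigl|\Tr\bigl(T[w_1]\cdots T[w_k]\bigr)\bigr|\le3\sqrt N\;2^{k-1}\prod_{j=1}^k\|w_j\|_\infty .
\end{equation}

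\begin{proof}[Proof of Theorem \ref{th:main}]
Fix $t\in\R$, and put $s=tN^{-1/4}$ and $w=e^{isg}-1$. Then $w$ vanishes outside $[0,3\sqrt N]$ and $\|w\|_\infty=O(N^{-1/4})$. The identity
\[
\det(I_n+zT[w])=\exp\sum_{k\ge1}\frac{(-1)^{k-1}}kz^k\Tr\bigl(T[w]^k\bigr)
\]
holds for small $z$. By \eqref{bound}, both sides are analytic in the disc $2\|w\|_\infty|z|<1$, so for large $N$ it holds at $z=1$.

Again by \eqref{bound}, the terms with $k\ge3$ sum to $O(\sqrt N\cdot N^{-3/4})=O(N^{-1/4})$. In the first two terms, insert the uniform expansion $w=isg-s^2g^2/2+O(N^{-3/4})$. Linearity of $T$ and \eqref{bound} give
\begin{align*}
\Tr T[w]&=is\,\E Y_N-\tfrac12s^2\Tr T[g^2]+O(N^{-1/4}),\\
\Tr\bigl(T[w]^2\bigr)&=-s^2\Tr\bigl(T[g]^2\bigr)+O(N^{-1/4}).
\end{align*}
Theorem \ref{th:det} says that $\E e^{isY_N}=\det(I_n+T[w])$. Hence, by Proposition \ref{prop:var},
\[
\E\exp\bigl(itN^{-1/4}(Y_N-\E Y_N)\bigr)=\exp\Bigl(-\frac{t^2v_N}{2\sqrt N}+O(N^{-1/4})\Bigr)\longrightarrow e^{-t^2v/2}.
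\]
Thus $N^{-1/4}(Y_N-\E Y_N)\to\mathcal N(0,v)$ in distribution, and Lemma \ref{lem:pair} gives
\[
N^{-1/4}\bigl(X_N(P)-\E X_N(P)\bigr)\longrightarrow\mathcal N(0,4v).
\]
Since $\E(\NR)\sim\sqrt{2N/\pi}$, the convergence \eqref{clt} holds with variance
\[
4v\sqrt{\pi/2}=(2-\sqrt2)\int_0^1P(u)^2\,du=\sigma^2(P).\qedhere
\]
\end{proof}

\begin{remark}
The other theorem of \cite{Simm}, on the variance of $\NR$, follows from the same kernel. Constant $w$ in \eqref{det} gives $\E(\NR)=2\Tr T[1]$ and the exact formula
\[
\Var(\NR)=4\Tr T[1]-4\Tr\bigl(T[1]^2\bigr),\qquad
T[1]_{jk}=\frac{\Gamma(j+k+1/2)}{\sqrt{2\pi\,(2j)!\,(2k)!}} .
\]
By Chebyshev's inequality,
\[
\bigl|q_N(p^2)-\tfrac12\mathbf 1_{p<\sqrt N}\bigr|\le e^{-2p^2}+\min\bigl(1,(p-\sqrt N)^{-2}\bigr),
\]
and the integral of the right side over $p>0$ is $O(1)$. So $\Tr T[1]=\sqrt{N/(2\pi)}+O(1)$. In $\Tr(T[1]^2)=\iint K(x,y)^2\,dx\,dy$, use the coordinates $p=\sqrt{xy}$ and $r=x-y$. The Jacobian $J=2p/\sqrt{4p^2+r^2}$ satisfies $J\le1$ and $\int_0^{\sqrt N}J\,dp=\sqrt N+O(|r|)$, so $\Tr(T[1]^2)=\sqrt{N/(4\pi)}+O(1)$. Therefore $\Var(\NR)=(2-\sqrt2)\E(\NR)+O(1)$.
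\end{remark}

\appendix
\section{An integration lemma}

Identity \eqref{skew} is equivalent to the skew-orthogonality relations of Forrester and Nagao \cite{FN07,FN08}. Like theirs, the proof below reduces to orthogonality with respect to a Gaussian weight in the plane.

\begin{lemma}\label{lem:int}
The integrals in \eqref{skew} converge absolutely, and \eqref{skew} holds.
\end{lemma}

\begin{proof}
Write $z=x+iy$. Since $\erfc(\sqrt2y)\le e^{-2y^2}$ for $y\ge0$, every integrand below is bounded by a polynomial times $e^{-|z|^2}$. Expand
\[
V(z)\wedge V(\bar z)=\Phi(z)\wedge\Phi(\bar z)+\Psi'(z)\wedge\Psi'(\bar z)-\Phi(z)\wedge\Psi'(\bar z)+\Phi(\bar z)\wedge\Psi'(z).
\]
The reflection $z\mapsto-\bar z$ preserves $y$. It changes the sign of the first two terms and exchanges the last two. Put $W(z)=\Phi(z)\wedge\Psi(\bar z)$, so that $(\partial_x+i\partial_y)W=2\,\Phi(z)\wedge\Psi'(\bar z)$. Then
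\begin{align*}
\int_\HH\beta&=-2i\int_\HH\erfc(\sqrt2y)\,(\partial_x+i\partial_y)W\,dx\,dy
=2\int_\HH\erfc(\sqrt2y)\,\partial_yW\,dx\,dy\\
&=-2\int_\R W(x)\,dx+4\sqrt{\frac2\pi}\int_\HH e^{-2y^2}W\,dx\,dy .
\end{align*}
As $W$ is even, the first term is $-\int_0^\infty\alpha$. In the last integral, the coefficient of $e_j\wedge o_k$ is
\[
\frac1{\sqrt{(2j)!\,(2k)!}}\int_\HH z^{2j}\bar z^{2k}e^{-|z|^2}\,dx\,dy=\frac\pi2\,\delta_{jk},
\]
by polar coordinates. Finally, $4\sqrt{2/\pi}\cdot\pi/2=2\sqrt{2\pi}$.
\end{proof}

\end{document}
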